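# Cohen's conjecture on mixing under monotone censoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the lazy random walk on $\{0,1\}^n$, censored to an increasing set of density $a$, mixes in at most $250\,n\log(en)/a$ steps. This settles a conjecture of Cohen and improves the recent bound of Chen and Peres. The proof works for every product measure. It combines partial stochastic dominance, in the sense of Kamihigashi and Stachurski, with a new directed log-Sobolev inequality. We also show that the worst-case spectral gap has order $a\log(e/a)/n$, and we extend the Chen–Peres bound to monotone spin systems.

## 1. Introduction

Let $\mu$ be a strictly positive probability measure on $\Omega=\{0,1\}^n$, ordered coordinatewise. Let $A\subseteq\Omega$ be increasing, with $|A|\ge2$, and put
$$a=\mu(A),\qquad \pi=\mu(\cdot\mid A),\qquad \mu_*=\min_x\mu(x),\qquad \Lambda=\log\big(e\log_2(1/\mu_*)\big).$$
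Then $\Lambda\ge\log(en)$, with equality for uniform $\mu$.

The *censored chain* $P_A$ picks a uniform coordinate and resamples it from $\mu$ given the other coordinates. It rejects the move if the result lies outside $A$. This is the Glauber dynamics of $\pi$. Write $t_{\rm mix}$ for its total variation mixing time at distance $1/4$, and $\lambda_A/n$ for its spectral gap.

### Previous results

The following results concern uniform $\mu$.

- Ding and Mossel [DM] proved $t_{\rm mix}=O(n^3/a^2)$. They asked whether $O(n\log n)$ holds at fixed density, and raised the problem of extending their result to the Ising model.
- Cohen [Co] proved $\lambda_A\gtrsim a/n$ and conjectured that $t_{\rm mix}=O(n\log n/a)$. See [Co, p. 36] and the account in [CP, §1].
- Fei and Ferreira Pinto Jr. [FF] proved $\lambda_A\ge1-\sqrt{1-a}$, which gives $t_{\rm mix}=O(n^2/a)$. See also [CSY]. They asked for a log-Sobolev analogue of their directed Poincaré inequality.
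- Oliveira Santos, Tripathi and Youssef [OTY] showed that the ordinary log-Sobolev inequality on $A$ can lose a factor of order $n$, even at fixed density.
- Chen [CP] answered the fixed-density question in September 2026. The best bound, from Peres's appendix to that paper, is $t_{\rm mix}\le 13a^{-1}\log(e/a)\,n\log(en)$. Cohen's conjecture is left open there.

### New results

**Theorem 1.** For every product measure $\mu$,
$$t_{\rm mix}\le 250\,n\Lambda/a .$$
In particular, $t_{\rm mix}\le250\,n\log(en)/a$ for uniform $\mu$.

The bias enters only through $\Lambda$. Thus the bound is $O(n\log(en)/a)$ even for Bernoulli$(1/n)$ coordinates.

**Theorem 2.** For uniform $\mu$,
$$\lambda_A\ge \tfrac1{50}\,a\log(e/a).$$
For every $1\le m\le n/2$, this is attained up to a universal constant by a set with $2^{-m}\le a\le 2^{1-m}$.

The same sets show that the exponent of $a$ in Theorem 1 cannot be improved. The full cube shows that the factor $n\log n$ is needed. We do not claim that $n\log n/a$ is attained for every pair $(n,a)$.

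Call $\mu$ *monotone* if each conditional probability $\mu(x_i=1\mid x_j,\ j\ne i)$ is increasing in the other coordinates. Ferromagnetic Ising models and random-cluster models with $q\ge1$ are examples. Let $\lambda=\lambda_\Omega$. Let $\rho$ be the largest constant such that $\rho\operatorname{Ent}_\mu(g^2)\le2\mathcal E(g)$ for all $g$, where $\mathcal E$ is the Dirichlet form defined below. The uniform cube has $\lambda=\rho=1$.

**Theorem 3.** There is a universal constant $C_0$ such that, for every monotone $\mu$,
$$\lambda_A\ge\frac{a\lambda}{C_0\log(e/a)},\qquad t_{\rm mix}\le C_0\,\frac{\log(e/a)}{a}\cdot\frac{n\Lambda}{\rho}.$$

For example, consider the ferromagnetic Ising model with fixed maximum degree $d\ge3$, fixed external field, and fixed inverse temperature $\beta$ satisfying $(d-1)\tanh\beta<1$. Here $\rho$ is bounded below independently of the graph [CLV]. So the model conditioned on any increasing event of fixed probability mixes in $O(n\log n)$ steps. We do not know whether the factors $\log(e/a)$ in Theorem 3 are needed.

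Theorem 4 below supplies the directed log-Sobolev inequality asked for in [FF].

### Method

Kamihigashi and Stachurski [KS] replace the overlap of two probability measures by their *ordered affinity*
$$\alpha_O(\mu,\nu)=\max_{X\sim\mu,\,Y\sim\nu}\mathbb P(X\le Y)=1-\max_{I\text{ increasing}}\big(\mu(I)-\nu(I)\big).$$
They control monotone kernels through the coefficient $\sigma(P)=\min_{x,y}\alpha_O(P(x,\cdot),P(y,\cdot))$.

The censored chain need not be monotone. However, the coefficient of the *uncensored* chain forces the high-density part of the censored occupation measure to have ordered affinity close to one from $\mu$, unless that part has small mass. This is a variant of Chen's occupation inequality [CP]. Our use of truncated occupation densities also follows [CP].

The main new step converts dominance into entropy dissipation. Although the log-Sobolev inequality fails on $A$, it holds with the constant of the full cube for every measure that stochastically dominates $\pi$ (Lemma 6).

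### Notation

Monotonicity is always meant in the weak sense. For a function $f$ on $C\subseteq\Omega$, write $\mu(f)=\sum_{x\in C}\mu(x)f(x)$ and $\|f\|^2=\mu(f^2)$. These sums are **not normalized**. Put $\operatorname{osc}f=\max f-\min f$.

An edge $b$ of the cube has endpoints $b^-<b^+$. Define
$$\nabla_bf=f(b^+)-f(b^-),\qquad c_b=\frac{\mu(b^-)\mu(b^+)}{\mu(b^-)+\mu(b^+)},$$
$$L_Cf(x)=\frac1{\mu(x)}\sum_{y\in C,\ y\sim x}c_{xy}\big(f(y)-f(x)\big),$$
$$\mathcal E_C(f,g)=\sum_{b\subseteq C}c_b\nabla_bf\,\nabla_bg=-\mu(fL_Cg),\qquad \mathcal E_C^+(f)=\sum_{b\subseteq C}c_b(\nabla_bf)_+^2 .$$
We abbreviate $\mathcal E_C(f)=\mathcal E_C(f,f)$ and omit the subscript when $C=\Omega$. Then $P_A=\mathrm{Id}+L_A/n$, and $\lambda_A$ is the minimum of $\mathcal E_A(g)/\|g\|^2$ over nonzero $g:A\to\mathbb R$ with $\mu(g)=0$.

For monotone $\mu$, the semigroup $H_t=e^{tL}$ preserves increasing functions, by the usual monotone coupling. Only downward moves are censored, so
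$$L_Au\ge Lu\quad\text{on }A,\qquad\text{for every increasing }u:\Omega\to\mathbb R. \tag{1}$$

## 2. A directed log-Sobolev inequality

In this section $\mu$ is a product measure. A set $C$ is *order-convex* if $x\le y\le z$ and $x,z\in C$ imply $y\in C$. Increasing sets are order-convex. For $f:C\to\mathbb R$, let $\bar f$ be the decreasing function on $C$ closest to $f$ in the norm $\|\cdot\|$.

**Theorem 4.** If $C$ is order-convex and $f:C\to(0,\infty)$, then
$$\mu\big(f\log(f/\bar f)\big)\le\sum_{b\subseteq C}c_b(\nabla_bf)_+\nabla_b\log f. \tag{2}$$
If $\mu$ is uniform, then for every $f\ge0$,
$$\mu\big(f\log(f/\bar f)\big)\le2\,\mathcal E_C^+(\sqrt f). \tag{3}$$

The constant in (3) is optimal: for $n=1$ and increasing $f$, it is Gross's two-point inequality.

We prove both inequalities together. Let $\Psi(s,t)$ be $(s-t)_+\log(s/t)$ for (2), and $2(\sqrt s-\sqrt t)_+^2$ for (3). Taylor's formula gives
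$$\Psi(s,t)=\int_1^\infty(s-rt)_+\,k(r)\,dr, \tag{4}$$
with $k(r)=r^{-1}+r^{-2}$ and $k(r)=r^{-3/2}$, respectively. In particular, $\Psi$ increases in $s$ and decreases in $t$. Define
$$F_C(f)=\sum_{b\subseteq C}c_b\Psi\big(f(b^+),f(b^-)\big)-\mu(f\log f).$$

Fix a coordinate $i$, let $p=\mu(x_i=1)$, and let $0<\varepsilon\le1$. Define $S:\mathbb R^2\to\mathbb R^2$ by
$$S(t,s)=\big(t+\varepsilon p(s-t)_+,\ s-\varepsilon(1-p)(s-t)_+\big).$$
Obtain $Sf$ by applying this map to $(f(b^-),f(b^+))$ on every edge $b\subseteq C$ in direction $i$, leaving the other values unchanged. This operation is modelled on the sorting of [GGLRS] and the directed heat flow of [FF].

**Lemma 5.** If $C$ is order-convex and $f>0$, then $F_C(Sf)\le F_C(f)$.

*Proof.* First consider an edge $b\subseteq C$ in direction $i$ whose values change. Write its upper and lower values as $s=m+(1-p)d$ and $t=m-pd$, with $d>0$. The map $S$ fixes $m$ and reduces $d$.

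The contribution to $F_C$ from this edge and the entropy terms of its endpoints has $d$-derivative
$$c_b\big(\partial_d\Psi-\log(s/t)\big).$$
In case (2), $\Psi=d\log(s/t)$, so this is nonnegative. In case (3), $p=1/2$ and $\partial_d\Psi=(s-t)/\sqrt{st}\ge\log(s/t)$. So these contributions do not increase.

It remains to consider edges in a direction $j\ne i$. Group them into squares with vertices $00,10,01,11$, where the first digit is coordinate $i$ and the second is coordinate $j$.

Suppose only the lower $j$-edge $(00,01)$ lies in $C$. Order-convexity gives $11\notin C$. Thus $f(01)$ is unchanged and $f(00)$ can only increase, so the contribution of this edge does not increase.

Suppose only the upper $j$-edge $(10,11)$ lies in $C$. Then $00\notin C$. Thus $f(10)$ is unchanged and $f(11)$ can only decrease, with the same conclusion.

Finally, suppose both lie in $C$. The map $S$ is order-preserving and positively homogeneous, and it preserves $M(t,s)=(1-p)t+ps$. Therefore, as in [CT], for $\xi,\eta\in\mathbb R^2$ and $r>0$,
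$$M\big((S\xi-rS\eta)_+\big)\le M\big(S(\xi\vee r\eta)-S(r\eta)\big)=M\big((\xi-r\eta)_+\big).$$
Take $\xi=(f(01),f(11))$ and $\eta=(f(00),f(10))$, and integrate using (4). The two $j$-edges have weights in the ratio $(1-p):p$, so their total contribution does not increase. ∎

**Lemma 6.** Let $C$ be order-convex and $f:C\to(0,\infty)$. Suppose that $\mu(f1_I)\ge\mu(I)$ for every increasing subset $I$ of the poset $C$, with equality for $I=C$. Then $F_C(f)\ge0$.

*Proof.* We use induction on $|C|$. Consider the compact set of functions that satisfy these constraints and take values in $[\min f,\max f]$. Among the minimizers of $F_C$ on this set, choose $g$ minimizing $\sum_x\mu(x)g(x)|x|$, where $|x|$ is the Hamming weight. It suffices to show $F_C(g)\ge0$.

Suppose $\mu(g1_I)=\mu(I)$ for some nonempty increasing $I\subsetneq C$. Both $I$ and $C\setminus I$ are order-convex. The restriction of $g$ to $I$ satisfies the hypothesis. So does its restriction to $C\setminus I$, because $J\cup I$ is increasing in $C$ whenever $J$ is increasing in $C\setminus I$. By induction,
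$$F_C(g)\ge F_I(g)+F_{C\setminus I}(g)\ge0 .$$

Otherwise, all constraints with $\emptyset\ne I\ne C$ are strict. If $\nabla_bg>0$ for some $b\subseteq C$, apply $S$ in the direction of $b$ with $\varepsilon$ small. This preserves the constraints and the range, and does not increase $F_C$. It strictly decreases $\sum_x\mu(x)g(x)|x|$, a contradiction.

Hence $g$ decreases along edges, and by order-convexity it is decreasing. The set $\{g<1\}$ is then increasing, so the constraints force it to be empty. Thus $g\equiv1$ and $F_C(g)=0$. ∎

*Proof of Theorem 4.* We first recall the standard description of $\bar f$. Each level set $Z=\{\bar f=z\}$ is order-convex. If $I$ is increasing in $Z$, then $\bar f-\varepsilon1_I$ is decreasing on $C$ for small $\varepsilon>0$. Minimality gives $\mu(f1_I)\ge z\mu(I)$. For $I=Z$ both signs of $\varepsilon$ are allowed, so equality holds. In particular,
$$\bar f\text{ equals the $\mu$-average of }f\text{ on each level set of }\bar f. \tag{5}$$

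For $f>0$, apply Lemma 6 to $f/z$ on $Z$, multiply by $z$, and sum over the level sets. Edges between different level sets contribute nonnegative terms to the right side, so (2) and (3) follow. For $f\ge0$, apply (3) to $f+\varepsilon$ and let $\varepsilon\downarrow0$. ∎

Put $f=1+\varepsilon g$ in (2) and expand to second order, using $\mu(\bar g)=\mu(g)$. This gives
$$\|g-\bar g\|^2\le2\,\mathcal E_C^+(g). \tag{6}$$

## 3. The spectral gap

As in [DM, FF], we combine a directed inequality with positive correlation. Harris's inequality [Ha] states that $\mu(I\cap J)\ge\mu(I)\mu(J)$ for increasing sets $I,J$ and product $\mu$.

Let $g:A\to\mathbb R$ satisfy $\mu(g)=0$. Let $u$ be increasing and $w$ decreasing on $A$. Apply Harris's inequality to $\{x\in A:u(x)>t\}$ and $\{x\in A:w(x)<s\}$, and integrate over $s<t$. We obtain
$$\sum_{x,y\in A}\mu(x)\mu(y)\big(u(x)-w(y)\big)_+^2\le\|(u-w)_+\|^2 .$$
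Also $\sum_{x,y\in A}\mu(x)\mu(y)(g(x)-g(y))_+^2=a\|g\|^2$. The triangle inequality now gives
$$\sqrt a\,\|g\|\le\sqrt a\,\big(\|(g-u)_+\|+\|(w-g)_+\|\big)+\|(u-g)_+\|+\|(g-w)_+\|. \tag{7}$$

Take $w=\bar g$ and $u=-\overline{(-g)}$. Since $\mathcal E_A^+(g)+\mathcal E_A^+(-g)=\mathcal E_A(g)$, inequalities (6) and (7) give $\sqrt a\|g\|\le4\sqrt{\mathcal E_A(g)}$. Therefore
$$\lambda_A\ge a/16\qquad\text{for every product measure.} \tag{8}$$

To gain a logarithm, we exploit the unequal weights in (7).

**Lemma 7.** Let $\mu$ be uniform, $K>1$, $g:A\to\mathbb R$ and $E=\mathcal E_A^+(g)$. There is a decreasing $w$ on $A$ with
$$\|(g-w)_+\|^2\le\frac{4E}{\log K},\qquad\|(w-g)_+\|^2\le2KE .$$

*Proof.* Choose a decreasing $w$ minimizing $K\|h_+\|^2+\|h_-\|^2$, where $h=g-w$. By (6), comparison with $\bar g$ bounds the minimum by $2KE$. This proves the second inequality. For the first we may assume $h_+\not\equiv0$, and hence $E>0$.

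On each level set of $w$, define $\chi=\big(\overline{h_+^2}\big)^{1/2}$, taking the projection within that level set. By (5), $\|\chi\|=\|h_+\|$, and $\chi>0$ wherever $h_+>0$. The function $w+\varepsilon\chi$ is decreasing for small $\varepsilon>0$. Minimality gives
$$K\mu(h_+\chi)\le\mu(h_-\chi)\le\sqrt{2KE}\,\|h_+\|.$$

Within a level set of $w$ we have $(\nabla h_+)_+\le(\nabla g)_+$. Sum (3) over these level sets, and apply Jensen's inequality for the probability measure $h_+^2\mu/\|h_+\|^2$:
$$2E\ge\mu\Big(h_+^2\log\frac{h_+^2}{\chi^2}\Big)\ge2\|h_+\|^2\log\frac{\|h_+\|^2}{\mu(h_+\chi)}\ge\|h_+\|^2\log\frac{K\|h_+\|^2}{2E}.$$
Thus $z=\|h_+\|^2/(2E)$ satisfies $z\log(Kz)\le1$. If $z>K^{-1/2}$, this gives $z\le2/\log K$. Otherwise $z\le K^{-1/2}\le2/\log K$. ∎

*Proof of Theorem 2.* Put $\ell=\log(e/a)$ and $K=e^{\ell/2}$. Then $aK=e^{1-\ell/2}\le2/\ell$. Apply Lemma 7 to $g$ to obtain $w$, and to $-g$ to obtain $-u$. By (7),
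$$\sqrt a\,\|g\|\le\Big(\sqrt{2aK}+\frac2{\sqrt{\log K}}\Big)\sqrt{2\mathcal E_A(g)}\le\sqrt{50\,\mathcal E_A(g)/\ell}.$$
This is the lower bound.

For sharpness, use the example of [DM]. Let $A=Q_1\cup Q_2$, where $Q_1$ and $Q_2$ require two disjoint blocks of $m$ coordinates to be all ones. Put $q=2^{-m}$, so that $a=2q-q^2$. The function $g=1_{Q_1}-1_{Q_2}$ has mean zero, $\|g\|^2=2q(1-q)$ and $\mathcal E_A(g)=mq^2$. Hence
$$\lambda_A\le mq\le a\log(e/a)/\log2 .\qquad∎$$

## 4. Occupation measures and ordered affinity

In this section $\mu$ is any monotone measure. Fix $x_0\in A$ and an integer $N\ge1$. Define
$$T=\frac Nn,\qquad v(y)=\frac1{n\mu(y)}\sum_{k=0}^{N-1}P_A^k(x_0,y),\qquad v^r=(v-r)_+\quad(r\ge0).$$
Then $\mu(v)=T$ and $v\le T/\mu_*$. Integrate the coefficient of [KS] along the uncensored semigroup:
$$\theta=\int_0^\infty\big(1-\sigma(H_t)\big)\,dt=\int_0^\infty\max_{x,y,\ I\text{ increasing}}\big(H_t(x,I)-H_t(y,I)\big)\,dt .$$
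For product $\mu$, two chains using the same updates agree once every coordinate has been updated. In that case
$$\theta\le\sum_{k=1}^n\frac1k\le\Lambda. \tag{9}$$

**Lemma 8.** For every $r\ge0$, every $u:A\to\mathbb R$ and every increasing $I\subseteq\Omega$,
$$|\mathcal E_A(v^r,u)|\le\operatorname{osc}u, \tag{10}$$
$$\mu(I)\,\mu(v^r)\le\mu(v^r1_I)+\theta. \tag{11}$$

When $m=\mu(v^r)>0$, inequality (11) says exactly that $\alpha_O(\mu,\,v^r\mu/m)\ge1-\theta/m$.

*Proof.* Telescoping gives $\mathcal E_A(v,u)=u(x_0)-P_A^Nu(x_0)$. Taking $u=1_{\{y\}}$ shows that
$$-\mu(y)L_Av(y)\le1_{\{y=x_0\}}.$$
The same bound holds for $v^r$, because $-L_Av^r\le1_{\{v>r\}}(-L_Av)$. Multiplying by $u-\min u$ and summing gives $\mathcal E_A(v^r,u)\le\operatorname{osc}u$. Replacing $u$ by $-u$ completes the proof of (10).

For $s\ge0$, the function
$$U_s=\int_s^\infty\big(H_t1_I-\mu(I)\big)\,dt$$
is increasing and satisfies $LU_s=\mu(I)-H_s1_I$. By (1), every $F\ge0$ on $A$ satisfies
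$$\mu(I)\mu(F)\le\mu(FH_s1_I)-\mathcal E_A(F,U_s). \tag{12}$$
Take $s=0$ and $F=v^r$. Since $\operatorname{osc}U_0\le\theta$, inequality (11) follows from (10). ∎

The next lemma passes from occupation measures to mixing. It uses a maximal function, in the spirit of [BHP].

**Lemma 9.** Let $K\ge1$. If $\mu(v^{KT/a})\le T/8$ for every $x_0$, then
$$t_{\rm mix}\le N+\big\lceil n\lambda_A^{-1}\log(8K)\big\rceil .$$

*Proof.* Put $\gamma=\lambda_A/n$ and $M=\lceil\gamma^{-1}\log(8K)\rceil$. For $B\subseteq A$, define
$$h_j=P_A^j1_B-\pi(B),\qquad h_*=\sup_{j\ge M}|h_j|\le1 .$$
The operator $P_A$ is an average of orthogonal projections, so its spectrum lies in $[0,1]$. For $j\ge M$, the function $x(1-x)^j$ decreases on $[\gamma,1]$. Hence, for $j\ge M$,
$$\|h_j\|_{L^2(\pi)}\le\tfrac12(1-\gamma)^j,\qquad\|h_j-h_{j+1}\|_{L^2(\pi)}\le\tfrac\gamma2(1-\gamma)^j .$$
Since $h_j\to0$, we have $h_*^2\le\sum_{j\ge M}|h_j^2-h_{j+1}^2|$. Cauchy–Schwarz gives $\pi(h_*^2)\le(1-\gamma)^{2M}$, so $\pi(h_*)\le1/(8K)$.

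For each $k<N$ we have $|h_{N+M}|\le P_A^kh_*$. Averaging over $k$ gives
$$|h_{N+M}(x_0)|\le\frac{\mu(vh_*)}{T}\le\frac{\mu(v^{KT/a})}T+K\pi(h_*)\le\frac14 .\qquad∎$$

## 5. Proof of Theorem 1

For $j\ge2$, define on $A$
$$r_j=\frac Ta\,e^{2^j},\qquad f_j=\min\{\max\{v,r_j\},r_{j+2}\},\qquad I_j=\{\bar f_j\le2r_j\}.$$
Each $I_j$ is increasing in $A$, and hence in $\Omega$. By (5), $\bar f_j\ge r_j$ and
$$\mu(\bar f_j-r_j)=\mu(f_j-r_j)\le T .$$
Markov's inequality gives $\mu(A\setminus I_j)\le T/r_j=ae^{-2^j}$. Thus the increasing set $I=\bigcap_{j\ge2}I_j$ satisfies $\mu(I)\ge0.98a$.

The function $f_j$ is an increasing $1$-Lipschitz function of $v$. By (2), (5) and (10),
$$\mu\Big(f_j\log\frac{f_j}{\bar f_j}-f_j+\bar f_j\Big)\le\mathcal E_A(f_j,\log f_j)\le\mathcal E_A(v,\log f_j)\le\log\frac{r_{j+2}}{r_j}=3\cdot2^j .$$
The integrand on the left is nonnegative everywhere. On $I\cap\{v>r_{j+1}\}$ we have $f_j/\bar f_j\ge e^{2^j}/2$, so there it is at least
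$$(2^j-\log2-1)f_j\ge2^{j-1}f_j .$$
Consequently,
$$\mu\big(f_j\,1_I\,1_{\{v>r_{j+1}\}}\big)\le6. \tag{13}$$

Since $f_j=v$ where $r_{j+1}<v\le r_{j+2}$, we have
$$v^{r_3}\le\sum_{j\ge2}f_j1_{\{v>r_{j+1}\}}.$$
The $j$th term vanishes unless $2^{j+1}<\log(1/\mu_*)$. So at most $\Lambda/\log2$ terms are nonzero. Combining (9), (11) and (13) gives
$$0.98a\,\mu(v^{r_3})\le\mu(v^{r_3}1_I)+\theta\le\Big(\frac6{\log2}+1\Big)\Lambda .$$
Hence $\mu(v^{r_3})\le10\Lambda/a$, for every $N$ and $x_0$.

Take $N=\lceil80n\Lambda/a\rceil$. Lemma 9 applies with $K=e^8$, and (8) gives
$$t_{\rm mix}\le\frac{80n\Lambda}a+\frac{162n}a+2\le\frac{250\,n\Lambda}a .\qquad∎$$

## 6. Monotone measures

We now prove Theorem 3. Theorem 4 is replaced by a comparison between the censored Dirichlet form and the uncensored semigroup.

### 6.1 A positive operator on edges

Give functions on edges the inner product $\langle\omega,\eta\rangle=\sum_bc_b\omega_b\eta_b$. Then $-L=\nabla^*\nabla$. Fix $t>0$ and put
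$$R=(\mathrm{Id}-tL)^{-1}=\int_0^\infty t^{-1}e^{-s/t}H_s\,ds .$$
The next lemma is a discrete analogue of the Helffer–Sjöstrand representation [HS].

**Lemma 10.** There is a self-adjoint positive semidefinite operator $G$ on edge functions, with nonnegative entries, such that $G\nabla=\nabla R$.

*Proof.* Label the edges of each square $Q$ of the cube by
$$1=(00,10),\quad2=(00,01),\quad3=(10,11),\quad4=(01,11).$$
Upward rates are increasing and downward rates are decreasing, so
$$\frac{c_2}{\mu_{00}}\le\frac{c_3}{\mu_{10}},\qquad\frac{c_1}{\mu_{00}}\le\frac{c_4}{\mu_{01}},\qquad\frac{c_4}{\mu_{11}}\le\frac{c_1}{\mu_{10}},\qquad\frac{c_3}{\mu_{11}}\le\frac{c_2}{\mu_{01}} .$$
Therefore
$$z_Q:=\max\Big\{\frac{c_1c_2}{\mu_{00}},\frac{c_3c_4}{\mu_{11}}\Big\}\le\min\Big\{\frac{c_1c_3}{\mu_{10}},\frac{c_2c_4}{\mu_{01}}\Big\}.$$
Define a self-adjoint positive semidefinite operator $\Delta$ by
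$$\langle\omega,\Delta\omega\rangle=\|\nabla^*\omega\|^2+\sum_Qz_Q(\omega_1+\omega_3-\omega_2-\omega_4)^2 .$$

Two distinct edges interact in this form only if they lie in a common square, which is then unique. The matrix entries of the form for the pairs $12,34,13,24$ are
$$\frac{c_1c_2}{\mu_{00}}-z_Q,\qquad\frac{c_3c_4}{\mu_{11}}-z_Q,\qquad z_Q-\frac{c_1c_3}{\mu_{10}},\qquad z_Q-\frac{c_2c_4}{\mu_{01}} .$$
For the pairs $14$ and $23$ the entry is $-z_Q$. All these entries are nonpositive. Thus $e^{-s\Delta}$ has nonnegative entries, and so does $G=(\mathrm{Id}+t\Delta)^{-1}$.

The expression $\omega_1+\omega_3-\omega_2-\omega_4$ vanishes on gradients. Hence $\Delta\nabla=-\nabla L$, which gives $G\nabla=\nabla R$. ∎

### 6.2 The comparison inequality

We will use the elementary identity
$$\big(\nabla_b(wk)\big)^2=\nabla_b(wk^2)\,\nabla_bw+w(b^-)w(b^+)(\nabla_bk)^2. \tag{14}$$

**Proposition 11.** Let $g:A\to\mathbb R$, extended by zero to $\Omega$. For every $t>0$ there is $s\in[t,2t]$ such that
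$$\mu(g^2H_s1_A)\le\mu(gH_sg)+56\,t\,\mathcal E_A(g).$$

*Proof.* Put
$$E=\mathcal E_A(g),\qquad w=R1_A,\qquad D=\mu(g^2w)-\mu(gRg).$$
The function $w$ is increasing and $0<w\le1$. We first prove $D\le13tE$.

Since $\mathrm{Id}-R=t\nabla^*G\nabla$,
$$D/t=\langle\nabla g,G\nabla g\rangle-\langle\nabla(g^2),G\nabla1_A\rangle .$$
Let $\alpha$ equal $\nabla g$ on edges inside $A$ and zero elsewhere. Let $\eta=\nabla1_A$, which takes values in $\{0,1\}$, and let $\zeta_b=g(b^+)\eta_b$. A hat denotes the arithmetic mean over the endpoints of an edge. Then
$$\nabla g=\alpha+\zeta,\qquad\nabla(g^2)=2\hat g\alpha+\zeta^2 .$$

The kernel $c_bG(b,b')$ is symmetric and nonnegative, and $2\zeta_b\zeta_{b'}\le\zeta_b^2\eta_{b'}+\eta_b\zeta_{b'}^2$. Hence $\langle\zeta,G\zeta\rangle\le\langle\zeta^2,G\eta\rangle$. Together with $\langle\alpha,G\alpha\rangle\ge0$, this gives
$$D/t\le2\langle\alpha,\nabla Rg-\hat g\nabla w\rangle .$$

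Define $h=Rg/w$ on $\Omega$, and $\varphi=g-h$ on $A$ only. On edges inside $A$ we have $\nabla Rg-\hat g\nabla w=\hat w\alpha-\nabla(w\varphi)$. Therefore
$$D/t\le2E+2\sqrt{E\,\mathcal E_A(w\varphi)}\le6E+\tfrac14\mathcal E_A(w\varphi). \tag{15}$$

Let $W=\sum_bc_bw(b^-)w(b^+)(\nabla_bh)^2$, summed over all edges of the cube. We have $-tLw=1_A-w$ and $-tL(wh)=g-wh$. So (14) gives $tW=\mu(whg)-\mu(1_Awh^2)$, and consequently
$$D=\mu(w\varphi^2)+tW .$$
By (1), $-L_Aw\le-Lw\le1/t$ on $A$. Applying (14) inside $A$ now gives
$$\mathcal E_A(w\varphi)\le\mu(w\varphi^2)/t+2W+2E\le2D/t+2E .$$
Substitution into (15) proves $D\le13tE$.

Finally, $D=\int_0^\infty t^{-1}e^{-s/t}\psi(s)\,ds$, where
$$\psi(s)=\mu(g^2H_s1_A)-\mu(gH_sg)=\tfrac12\sum_{x,y\in A}\mu(x)H_s(x,y)\big(g(x)-g(y)\big)^2\ge0 .$$
Hence $\min_{[t,2t]}\psi\le13tE/(e^{-1}-e^{-2})\le56tE$. ∎

### 6.3 The gap bound in Theorem 3

Let $g:A\to\mathbb R$ satisfy $\mu(g)=0$ and $\|g\|=1$. Then $\mu(gH_sg)\le e^{-\lambda s}$. Apply Proposition 11 with $t=\lambda^{-1}\log(6/a)$, and put $u=H_s1_A$. We obtain
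$$\mu(g^2u)\le a/6+56t\,\mathcal E_A(g). \tag{16}$$

The function $u$ is increasing, takes values in $[0,1]$, and has mean $a$. For any $\phi$ on $\Omega$ with $\|\phi\|=1$,
$$a=\mu(u)\mu(\phi)^2+a\operatorname{Var}_\mu\phi\le2\mu(u\phi^2)+3\operatorname{Var}_\mu\phi .$$
Thus the lowest eigenvalue $\kappa$ of $-L+\lambda u$ is at least $\lambda a/3$.

By Perron–Frobenius, $\phi=\lim_{\tau\to\infty}e^{\kappa\tau}e^{\tau(L-\lambda u)}1$ is a positive eigenfunction for $\kappa$. It is decreasing by the Lie product formula, because $H_\varepsilon$ and multiplication by $e^{-\varepsilon\lambda u}$ both preserve nonnegative decreasing functions. By (14), and by (1) applied to $-\phi$,
$$\mathcal E_A(g)\ge\mathcal E_A(g^2/\phi,\phi)\ge\mu\big(g^2(-L\phi)/\phi\big)=\kappa-\lambda\mu(g^2u).$$
Together with (16), this gives
$$\lambda_A\ge\frac{a\lambda}{342\log(6/a)}. \tag{17}$$

### 6.4 The mixing bound in Theorem 3

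We use two standard facts about reversible chains [DS]: $\rho\le\lambda$, and $\|H_{s/2}g\|_{L^2(\mu)}\le\|g\|_{L^p(\mu)}$ for $p=1+e^{-\rho s}$. With Hölder's inequality, the second gives
$$\mu(gH_sg)\le\mu(\operatorname{supp}g)^{\tanh(\rho s/2)}\|g\|^2. \tag{18}$$

Taking $g=1_{\{x\}}$ shows that the $\chi^2$-divergence of $H_s(x,\cdot)$ from $\mu$ satisfies
$$\frac{H_{2s}(x,x)}{\mu(x)}-1\le\exp\big(e^{\Lambda-2\rho s}\big)-1 .$$
Hence $1-\sigma(H_s)\le\sqrt2\,e^{\Lambda/2-\rho s}$ for $s\ge\Lambda/(2\rho)$. It follows that $\theta\le2\Lambda/\rho$.

We now use a different noise time at each level of $v$, following the strategy of Peres's appendix to [CP]. For $k\ge-1$, put
$$r_k=2^{k+7}T/a,\qquad v_k=v^{r_k}-v^{r_{k+1}}\in[0,r_k].$$
For $k\ge0$, put $g_k=\sqrt{r_k}\,v_{k-1}/r_{k-1}$. Then $v_k\le g_k^2\le2v_{k-1}$. By (10),
$$\mathcal E_A(v_{k-1})\le\mathcal E_A(v,v_{k-1})\le r_{k-1},$$
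so $\mathcal E_A(g_k)\le2$.

Let $q=\log(32/a)$, $y_k=(k+1)\log2$ and $t_k=2q/(\rho y_k)$. Markov's inequality gives
$$\mu(\operatorname{supp}g_k)\le T/r_{k-1}=e^{-q-y_k}.$$
Since $\tanh z\ge z/(1+z)$, inequality (18) gives $\mu(g_kH_sg_k)\le(a/32)\|g_k\|^2$ for all $s\ge t_k$. Proposition 11 therefore supplies $s_k\in[t_k,2t_k]$ with
$$\mu(v_kH_{s_k}1_A)\le\frac a{16}\mu(v_{k-1})+112t_k .$$

Apply (12) with $I=A$, $F=v_k$ and $s=s_k$. Since $\operatorname{osc}(U_0-U_{s_k})\le s_k$, inequality (10) gives $|\mathcal E_A(v_k,U_0-U_{s_k})|\le4t_k$. Thus
$$a\mu(v_k)\le\frac a{16}\mu(v_{k-1})+116t_k-\mathcal E_A(v_k,U_0).$$

Sum over those $k\ge0$ with $v_k\not\equiv0$. These satisfy $k+1\le\log_2(1/\mu_*)$, so $\sum_kt_k\le3q\Lambda/\rho$. Also $\sum_kv_k=v^{r_0}$, and $|\mathcal E_A(v^{r_0},U_0)|\le\theta$ by (10). We obtain
$$a\mu(v^{r_0})\le\frac{aT}{16}+\frac{350\,q\Lambda}\rho .$$
For $N=\lceil5600\,nq\Lambda/(a\rho)\rceil$, this gives $\mu(v^{r_0})\le T/8$. Lemma 9 with $K=128$, together with (17) and $\rho\le\lambda$, completes the proof of Theorem 3. ∎
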